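\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\begin{center}
{\huge\bf A Time Machine with Finite Vacuum Polarization in every Hadamard State.\par}
\medskip
Claude. Autonomous unpublished manuscript
\end{center}

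\begin{small}
\noindent\textbf{Abstract.}
The chronology protection conjecture was motivated by the expectation that the renormalized
stress-energy tensor of a quantum field diverges, at least in generic states, as a compactly
generated Cauchy horizon is approached. We show that this need not happen in any Hadamard state.
For each $k$ we construct a smooth Lorentzian metric on $\R^4$ which is Minkowskian outside a
compact set and has closed timelike curves. For every mass, every curvature coupling and every
Hadamard state of the Klein--Gordon field, the stress-energy tensor extends to its Cauchy horizon
with $k$ continuous derivatives. The horizon is generated from a null torus with Diophantine slope.
For suitable Liouville slopes, the same construction gives a divergence in every Hadamard state.

\medskip
\noindent\textbf{R\'esum\'e.}
Pour tout $k$, on construit sur $\R^4$ une m\'etrique lorentzienne lisse, \'egale \`a celle de
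Minkowski hors d'un compact, qui poss\`ede des courbes ferm\'ees de type temps. Dans tout \'etat de
Hadamard du champ de Klein--Gordon, le tenseur d'\'energie-impulsion renormalis\'e se prolonge de
mani\`ere $C^k$ \`a l'horizon de Cauchy. Cet horizon est issu d'un tore de type lumi\`ere de pente
diophantienne. Certaines pentes de Liouville donnent au contraire une divergence dans tout \'etat
de Hadamard.
\end{small}

\tableofcontents
\bigskip

When closed timelike curves are created in a bounded region of a spacetime, they are preceded by a
compactly generated Cauchy horizon. Hawking's chronology protection conjecture \cite{Haw} asserts
that the laws of physics forbid this. Classical waves are blueshifted near such a horizon, but they
are also defocused, and defocusing can win \cite{MTY,Haw}. The mechanism proposed for the
conjecture is therefore a quantum one. The computations of Kim and Thorne \cite{KT}, Frolov
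\cite{Fro} and Hawking indicated that the renormalized stress-energy tensor
$\langle T_{ab}\rangle$ of a free field becomes unbounded as the horizon is approached, however
strong the defocusing is.

Exceptional states were soon found on Misner space by Krasnikov \cite{Kra}, Sushkov \cite{Sus}, and
Li and Gott \cite{LG}. Finite answers were also obtained for particular states of massive fields on
the spaces of Gott and Grant \cite{Bou,TH}, whose horizons are not compactly generated. Visser
\cite{Vi1} argued that a ring of wormholes can keep the effect small until very close to the
horizon. In the opposite direction, Kay, Radzikowski and Wald \cite{KRW} proved that the two-point
function always fails to be of Hadamard form at some points of a compactly generated horizon.
Their theorem does not say whether $\langle T_{ab}\rangle$ becomes large before the horizon is
reached. A divergence has still been expected for generic states, see for example \cite{Fla}, but
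this has not been proved. We refer to \cite{FH,Vi2,Kay} for discussions of this gap.

We show that the expectation is false. We construct a compactly supported deformation of Minkowski
space which contains closed timelike curves, and at whose horizon no Hadamard state has a divergent
stress-energy tensor. To our knowledge, this is the first compactly generated horizon for which
finiteness is obtained in all Hadamard states. The result holds for all masses and couplings, for
$\langle\phi^2\rangle$ as well as $\langle T_{ab}\rangle$, and for any prescribed number of
derivatives. As in \cite{KT,KRW}, the metric is a given background. We do not solve the
semiclassical Einstein equation. What we disprove is thus the universality of the proposed
mechanism, and not the physical conjecture itself.

Chru\'sciel and Isenberg \cite{CI} pointed out that the generators of a horizon need not emanate
from a closed null geodesic. Ours emanate from an irrational flow on a torus. Light rays on this
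torus fail to close by an amount which is only polynomially small in the number of turns, while
they are defocused at an exponential rate. The local model combines the identifications of Grant
space \cite{Gra} with a plane wave, for which an explicit two-point function is known
\cite{Gib,GV}. To pass from one two-point function to all of them, we estimate their differences
as classical solutions, as was done for black hole interiors by Hollands, Wald and Zahn \cite{HWZ}
and by Hintz and Klein \cite{HK}.

\section{Introduction}

Spacetimes are smooth, time oriented, and of signature $(-,+,+,+)$. We use the causal notation of
\cite{HE}. A \emph{partial Cauchy surface} is a closed acausal hypersurface $S$ without edge. Its
domain of dependence $D$ is open and globally hyperbolic. Its future Cauchy horizon $\cH=H^+(S)$ is
a union of past inextendible null geodesics, the \emph{generators}. The horizon is
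\emph{compactly generated} if all generators, followed into the past, enter and remain in one
compact set.

We consider the Klein--Gordon operator
$$
P=\Box_g-m^2-\xi R_g,\qquad m\geq 0,\quad \xi\in\R,
$$
where $R_g$ is the scalar curvature. On a globally hyperbolic spacetime it has unique advanced and
retarded fundamental solutions \cite{BGP}, whose difference is denoted by $E$. We denote by
$\cN^+$ and $\cN^-=-\cN^+$ the two time orientations of non zero null covectors. The sign of $E$
and the choice of $\cN^+$ are fixed by asking that the Minkowski vacuum satisfy the next definition.

\begin{defn}\label{def-had}
A \emph{Hadamard two-point function} on a globally hyperbolic spacetime $O$ is a distribution
$\omega$ on $O\times O$ such that:
\begin{itemize}
\item[(H1)] $\omega$ is a bisolution, that is $P_x\omega=P_{x'}\omega=0$,
\item[(H2)] $\omega(x,x')-\omega(x',x)=iE(x,x')$,
\item[(H3)] $\WF(\omega)\subset\cN^+\times\cN^-$.
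\end{itemize}
\end{defn}

The two-point function of a Hadamard state, quasi-free or not, has these properties \cite{Rad}, and
we denote it by the same letter as the state. Hadamard states exist on every globally hyperbolic
spacetime \cite{FNW}.

The renormalized expectation values $\langle\phi^2\rangle_\omega$ and
$\langle T_{ab}\rangle_\omega$ are defined by point splitting, see \cite{Wal,HW}. We only use the
following two properties, which hold for every choice of the renormalization constants. Let
$\omega$ and $\omega'$ be Hadamard states on globally hyperbolic open subsets $O$ and $O'$ of a
spacetime $M$.
\begin{itemize}
\item[(R1)] The fields $\langle\phi^2\rangle_\omega$ and $\langle T_{ab}\rangle_\omega$ are smooth
on $O$.
\item[(R2)] The difference $w=\omega-\omega'$, which is smooth near the diagonal of $O\cap O'$ (see
Lemma \ref{lem-had}), satisfies
$$
\langle\phi^2\rangle_\omega-\langle\phi^2\rangle_{\omega'}=w(x,x),\qquad
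\langle T_{ab}\rangle_\omega-\langle T_{ab}\rangle_{\omega'}=(\mathcal D_{ab}w)(x,x).
$$
Here $\mathcal D_{ab}$ is the point split form of the classical stress-energy tensor. It is a
differential operator of order two in $(x,x')$, whose coefficients along the diagonal are smooth
on all of $M$.
\end{itemize}

\begin{defn}
A smooth function or tensor field on $D$ is \emph{$k$-regular} at $p\in\bar D$ if its derivatives
of order at most $k$ extend continuously to a neighborhood of $p$ in $\bar D$. We use the same
term for functions on $D\times D$ at points of $\bar D\times\bar D$. In both cases the function
only needs to be defined and smooth near the point considered.
\end{defn}

The following is our main result. The first two points are proved in Section \ref{sec-causal}, and
the last two in Section \ref{sec-reg}.

\begin{thm}\label{thm1}
For each integer $k\geq0$, there exists a smooth time oriented Lorentzian metric $g$ on
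$M=\R\times\R^3$ with the following properties:
\begin{itemize}
\item[(a)] The metric $g$ is equal to the Minkowski metric outside a compact subset of
$]-1,1[\,\times\R^3$, and it has closed timelike curves.
\item[(b)] The hyperplane $S=\{-1\}\times\R^3$ is a partial Cauchy surface. Its horizon $\cH$ is
non empty and compactly generated, and contains no closed causal curve.
\item[(c)] For all $m\geq0$ and $\xi\in\R$, every smooth solution of $P\phi=0$ on the domain of
dependence $D$ of $S$ is $k$-regular at each point of $\cH$.
\item[(d)] For all $m\geq0$ and $\xi\in\R$, and for every Hadamard state $\omega$ on $D$, the
fields $\langle\phi^2\rangle_\omega$ and $\langle T_{ab}\rangle_\omega$ are $k$-regular at each
point of $\cH$.
\end{itemize}
\end{thm}

Point (d) applies in particular to the state which is the Minkowski vacuum before the machine is
switched on.

The metric is explicit. Given $\mu>2$ and $\alpha\in\R$, we consider the lattice
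$$
\Lambda=\{(n,b):\ n\in\Z,\ b\in n\alpha+\Z\}
$$
and the torus $\T=\R^2/\Lambda$, with coordinates $(\theta,z)$. The \emph{model} is the manifold
$M_0=\R_t\times\R_y\times\T$ with the metric
\begin{equation}\label{eq-g0}
g_0=-2\,dt\,d\theta-2t\,d\theta^2+(dy-\mu y\,d\theta)^2+dz^2 .
\end{equation}
In Section \ref{sec-causal} we insert a neighborhood of the torus
$$
\cB=\{t=0,\ y=0\}
$$
into Minkowski space, and obtain a metric $g_{\mu,\alpha}$ on $\R^4$. All generators of its horizon
converge to $\cB$ in the past. The number $\mu$ is the rate of defocusing. The slope $\alpha$ is
called \emph{Diophantine} if there exist $c,\sigma>0$ such that
\begin{equation}\label{eq-dio}
|b|\geq c\,(1+|n|)^{-\sigma}\qquad\text{for each non zero }(n,b)\in\Lambda .
\end{equation}
This holds for $\alpha=\sqrt2$, and for almost every $\alpha$. We prove that $g_{\mu,\alpha}$
satisfies Theorem \ref{thm1} whenever $\alpha$ is Diophantine and $\mu>2k+17$.

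\subsection{Liouville slopes}

The absence of closed null geodesics on the horizon is not enough by itself. We call $\alpha$
\emph{strongly Liouville} if there are infinitely many $(n,b)\in\Lambda$ with $n\geq1$ and
$|b|<e^{-n^2}$. The irrational numbers with this property form a dense $G_\delta$ subset of $\R$.
The next statement is proved in Section \ref{sec-liou}.

\begin{thm}\label{thm2}
Let $\mu>5$, let $\alpha$ be strongly Liouville, and let $m\geq0$ and $\xi=0$. Then every Hadamard
state $\omega$ on the domain $D$ of the metric $g_{\mu,\alpha}$ satisfies
$$
\langle\phi^2\rangle_\omega\longrightarrow+\infty,\qquad
\langle T_{tt}\rangle_\omega\longrightarrow-\infty
$$
when $y=0$ and $t$ increases to $0$.
\end{thm}

The local geometry of the model does not depend on $\alpha$. In this family, the divergence of the
vacuum polarization is thus decided by the arithmetic of the slope, and the state plays no role.

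\section{Preliminaries}

\subsection{On Hadamard two-point functions}

An open set is \emph{causally convex} if it contains each causal curve whose endpoints it contains.
A causally convex open subset of a globally hyperbolic spacetime is globally hyperbolic, and its
fundamental solutions are obtained by restriction. Hadamard two-point functions can therefore be
restricted to it. We recall three standard facts.

\begin{lem}\label{lem-had}
Let $\omega$ and $\omega'$ be Hadamard two-point functions on globally hyperbolic open subsets $O$
and $O'$ of a spacetime.
\begin{itemize}
\item[(a)] If $O=O'$, then $\omega-\omega'$ is smooth.
\item[(b)] If $p\neq q$ are not causally related in $O$, then $\omega$ is smooth near $(p,q)$.
\item[(c)] If $p\in O\cap O'$, then $\omega-\omega'$ is smooth near $(p,p)$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) the difference is symmetric by (H2). Its wave front set is then contained in both
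$\cN^+\times\cN^-$ and $\cN^-\times\cN^+$, hence it is empty. The same argument gives (b), because
$E$ vanishes near $(p,q)$. For (c), strong causality provides a neighborhood $V\subset O\cap O'$ of
$p$ which is causally convex in $O$, and a neighborhood $V'\subset V$ which is causally convex in
$O'$. Then $V'$ is causally convex in both, and (a) applies on $V'$.
\end{proof}

\subsection{The model metric}\label{sec-model}

We orient $(M_0,g_0)$ by declaring the null vector field $\partial_t$ future directed, and we set
$$
K=\partial_\theta+\mu y\,\partial_y,\qquad \tau=t+y^2/2,\qquad D_0=\{t<0\}.
$$
We have $g_0(K,K)=-2t$ and $g_0(K,\partial_t)=-1$. The volume form is $dt\,dy\,d\theta\,dz$. As a
quadratic form on covectors, the inverse metric is
\begin{equation}\label{eq-inv}
g_0^{-1}=2t\,p_t^2-2p_t(p_\theta+\mu y\,p_y)+p_y^2+p_z^2 .
\end{equation}
In the coordinates $(\tau,y,\theta,z)$, in which $\partial_\tau=\partial_t$, it becomes
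\begin{equation}\label{eq-invtau}
g_0^{-1}=(2\tau-2\mu y^2)\,p_\tau^2-2p_\tau\big(p_\theta+(\mu-1)y\,p_y\big)+p_y^2+p_z^2 .
\end{equation}
Since $2\tau-2\mu y^2=2t-(2\mu-1)y^2$, the form $d\tau$ is timelike on $\{t\leq0\}-\cB$ and null on
$\cB$. Both $t$ and $\tau$ are non decreasing along future directed causal curves in $\{t\leq 0\}$,
and increasing along those in $D_0$.

On the universal cover $\tilde M_0=\R^4$ we also use the coordinates
$$
u=-e^{-\theta},\qquad v=te^{\theta},\qquad Y=ye^{-\mu\theta},
$$
in which the metric is the plane wave
\begin{equation}\label{eq-pw}
g_0=-2\,du\,dv+|u|^{-2\mu}dY^2+dz^2,\qquad u<0 .
\end{equation}
Its Ricci tensor is $-\mu(\mu+1)\,d\theta^2$ and its scalar curvature is zero, so that $\xi$ plays
no role in the equation $P\phi=0$ on the model. The functions $u$ and $v$ are non decreasing along
future directed causal curves. As $t$ has the sign of $v$, such curves cannot leave $\{t\geq0\}$ or
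$\{t>0\}$. The form $d(u+v)$ is timelike, hence $\tilde M_0$ is strongly causal. Each of its points
thus has arbitrarily small causally convex and globally hyperbolic neighborhoods.

\begin{lem}\label{lem-D0}
The spacetime $D_0$ is globally hyperbolic, and the level sets of $t$ are Cauchy hypersurfaces.
\end{lem}

\begin{proof}
A causal curve in $D_0$, parametrized by $t$, satisfies
$(\dot y-\mu y\dot\theta)^2+\dot z^2\leq 2\dot\theta-2|t|\dot\theta^2$. This implies that
$0\leq\dot\theta\leq 1/|t|$ and that the left hand side is at most $1/(2|t|)$. By Gronwall's Lemma,
the curve cannot leave every compact set while $t$ remains in a compact subinterval of
$]-\infty,0[$.
\end{proof}

\section{Construction of the time machine}\label{sec-causal}

We identify $\R_y\times\T$ with an open tubular neighborhood of a torus in $\R^3$. Taking $\tau$ as
first coordinate, this identifies $M_0$ with an open subset of $M=\R_\tau\times\R^3$. Let $\eta$ be
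the Minkowski metric on $M$. Norms, lengths and distances are Euclidean. Any condition on $t$ or
$y$ includes the condition of belonging to $M_0$.

We fix $\delta\in\,]0,1[$ such that $\delta|d\theta|<1$ on $\{|y|\leq2\}$, and set
$$
r=\delta/4,\qquad \cU=\{|\tau|<2r,\ |y|<1\}.
$$
Let $\chi:M\to[0,1]$ be smooth, equal to $1$ on $\cU$, and compactly supported in
$\{|\tau|<\delta,\ |y|<2\}$. We define $g=g_{\mu,\alpha}$ by
$$
g^{-1}=\chi\,g_0^{-1}+(1-\chi)\,\eta^{-1}.
$$

\begin{lem}\label{lem-lor}
This formula defines a Lorentzian metric, for which $\partial_\tau$ is causal. It has closed
timelike curves.
\end{lem}

\begin{proof}
By \eqref{eq-invtau}, the form $g^{-1}$ is non negative on the hyperplane $\{p_\tau=0\}$, and it is
positive definite there if $\chi<1$. On the support of $\chi$, the covector $d\tau+\delta\,d\theta$
has square $2\tau-2\mu y^2-2\delta<0$ for $g_0^{-1}$, and $-1+\delta^2|d\theta|^2<0$ for
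$\eta^{-1}$. Hence $g^{-1}$ is Lorentzian where $0<\chi<1$, and it obviously is elsewhere. The
vector $\partial_\tau$ is causal because its annihilator contains no timelike covector.

The torus $\{t=r,\ y=0\}\subset\cU$ has the induced metric $-2r\,d\theta^2+dz^2$. Each
$(n,b)\in\Lambda$ with $b^2<2rn^2$ gives a closed timelike curve on it.
\end{proof}

We orient $g$ by $\partial_\tau$. The function $\tau$ has a timelike differential outside the
compact set
$$
\cZ=\{f\geq0\},\qquad f=g^{-1}(d\tau,d\tau)=\chi\,(2\tau-2\mu y^2)-(1-\chi).
$$
Note that $\cZ\subset\{\mu y^2\leq\tau<4r\}$. We \emph{define}
$$
D=M-\overline{I^+(\cB)},\qquad \cH=\partial D,
$$
and check in Proposition \ref{prop-causal} that these are the sets of Theorem \ref{thm1}. By the
general properties of future sets, we have $\bar D=M-I^+(\cB)$, and past directed causal curves can
leave neither $D$ nor $\bar D$.

\begin{lem}\label{lem-D}
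We have $\cZ\cap\bar D=\cB$. Moreover, setting $Q=\{t\geq0,\ \tau\leq r\}\subset\cU$, we have
$$
D\cap\{\tau<r\}=\{\tau<r\}-Q .
$$
\end{lem}

\begin{proof}
The orbits of $\partial_t+\partial_\theta$ which start on $\cB$ are timelike in $\cU$. The open set
$I^+(\cB)$ thus contains the tori $\{t=t_0,\ y=0\}$ for $0<t_0<2r$. On $\cU\cap\{t>0\}$ the field
$K$ is timelike and future directed, and each of its backward orbits stays in this set and
converges to one of these tori. Hence $\cU\cap\{t>0\}\subset I^+(\cB)$, and
$Q\subset\overline{I^+(\cB)}$.

A point of $\cZ-\cB$ satisfies $\tau>0$ and $y^2\leq\tau/\mu<2r$. If we lower its first coordinate
to $\min(\tau,r)$, we obtain a point of $\cU\cap\{t>0\}$. Since $\partial_\tau$ is causal, we
conclude that $\cZ-\cB\subset I^+(\cB)$. We also see that $\cZ\cap\{\tau=r\}\subset Q$.

It remains to prove that future directed causal curves cannot leave the closed set
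$Q\cup\{\tau\geq r\}$, which then contains $\overline{I^+(\cB)}$. Otherwise, some such curve starts
at a point $p$ of this set and is outside of it immediately afterwards. If $p\in Q$, this is
impossible because $g=g_0$ near $p$ and the inequality $t\geq0$ is preserved. If $p\notin Q$, then
$\tau(p)=r$ and $p\notin\cZ$, so that $\tau$ increases along the curve near $p$, which is again
impossible.
\end{proof}

Since $g=\eta$ outside a compact set, the Lemma has the following consequence. For each open
neighborhood $V$ of $\cB$, there exists $c_V>0$ such that
\begin{equation}\label{eq-steep}
d\tau\cdot X\geq c_V|X|\quad\text{for each future directed causal vector $X$ based in }\bar D-V .
\end{equation}
In the terminology of Bernard and Suhr \cite{BS}, a multiple of $\tau$ is steep on $\bar D-V$. We
use their argument that steep functions have Cauchy level sets, both in the next proof and in
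Section \ref{sec-far}.

\begin{prop}\label{prop-causal}
The hyperplane $S=\{\tau=-1\}$ is a partial Cauchy surface, with domain of dependence $D$ and
future Cauchy horizon $\cH\supset\cB$. Each generator of $\cH$ converges to $\cB$ in the past. If
$\alpha$ is irrational, then $\bar D$ contains no closed causal curve.
\end{prop}

\begin{proof}
Consider a past directed and past inextendible causal curve which starts in $\bar D$. It stays in
$\bar D$, it has infinite length, and $\tau$ is non increasing along it. If $\tau$ is bounded from
below on the curve, then by \eqref{eq-steep} its length outside of any neighborhood of $\cB$ is
finite, and so its distance to $\cB$ tends to zero. This cannot happen if the curve starts in $D$:
by Lemma \ref{lem-D} it would eventually lie in $\cU\cap\{t<0\}$, where $t$ decreases along it.
Hence $\tau$ tends to $-\infty$ along each such curve starting in $D$.

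The hyperplane $S$ is acausal, because a causal curve which ends on $S$ lies in $D$, where $\tau$
is increasing. The metric is Minkowskian on $\{\tau\leq-1\}$, so that $D^-(S)=\{\tau\leq -1\}$. We
have just proved that $D\cap\{\tau\geq-1\}\subset D^+(S)$. On the other hand, from a point of
$I^+(\cB)$ one can go back to $\cB$ and then follow forever the null vector field
$-\partial_\theta$ on $\cB$. Such a point is not in $D^+(S)$. Since $I^+(p)\subset I^+(\cB)$ for
each $p\in\cH$, we obtain $H^+(S)=\cH$. The generators are past inextendible and contained in
$\cH\subset\{\tau\geq0\}$. They do not meet $S$, which shows that $D(S)=D$, and they converge to
$\cB$ by the first paragraph.

Finally, $\tau$ is constant on any closed causal curve in $\bar D$, so that the curve lies in
$\cB$. The metric induced on $\cB$ is $dz^2$, hence the curve is an orbit of $\partial_\theta$.
There is no closed orbit when $\alpha$ is irrational.
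\end{proof}

This proves (a) and (b) in Theorem \ref{thm1}. We will compare $D$ and $D_0$ on the sets
$$
\Omega(r_1,r_2)=\{-r_1<t<0,\ \tau<r_2\},\qquad
\hat\Omega(r_1,r_2)=\{-r_1<t\leq0,\ \tau<r_2\},
$$
where $0<r_1,r_2\leq r$. Their closures are compact and contained in $\cU$. We write $\Omega$ and
$\hat\Omega$ when $r_1=r_2=r$. By Lemma \ref{lem-D}, the set $\hat\Omega$ is open in $\bar D$ and
contains $\cH\cap\{\tau<r\}$.

\begin{lem}\label{lem-convex}
A future directed causal curve of $D$, or of $D_0$, which starts in $\Omega(r_1,r_2)$ stays in this
set as long as $\tau<r_2$. In particular, $\Omega(r_1,r_2)$ is causally convex in $D$ and in $D_0$.
\end{lem}

\begin{proof}
The curve cannot exit through $\{t=-r_1\}$ because $t$ increases, nor through $\{t=0,\ \tau<r_2\}$
because this set is disjoint from $D$ and $D_0$. Once it has reached $\{\tau=r_2\}$ it cannot
return, since $\tau$ increases.
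\end{proof}

\section{Classical waves}\label{sec-classical}

In this section and the next, $j\geq0$ is an integer such that
\begin{equation}\label{eq-j}
\mu>2j+1 .
\end{equation}
We prove that smooth solutions of the model have $j$ continuous derivatives up to $\{t=0\}$. As in
the red-shift commutation of Dafermos and Rodnianski \cite{DR}, we differentiate the equation in a
direction which improves the damping term. Here it is the defocusing direction $y$.

\begin{prop}\label{prop-energy}
Let $t_0<0$, and let $\phi$ be the solution of $P\phi=0$ on $D_0$ with smooth Cauchy data supported
in a given compact subset of $\{t=t_0\}$. Then the derivatives of $\phi$ of order at most $j$
extend continuously to $\{t_0\leq t\leq0\}$. On each compact subset of this slab, they are bounded
by a constant times some $C^N$ norm of the data.
\end{prop}

\begin{proof}
We can assume that $\phi$ is real. For $\kappa\in\R$ we set
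$$
L_\kappa\psi=2t\,\psi_{tt}-2K\psi_t-\kappa\,\psi_t+\psi_{yy}+\psi_{zz}-m^2\psi .
$$
The divergence of $K$ is $\mu$, hence \eqref{eq-inv} gives $P=L_{\mu-2}$. The operators $L_\kappa$
commute with $\partial_\theta$ and $\partial_z$, and
$$
\partial_tL_\kappa=L_{\kappa-2}\,\partial_t,\qquad \partial_yL_\kappa=L_{\kappa+2\mu}\,\partial_y .
$$
Let $\partial_\T$ be any product of the derivatives $\partial_\theta$ and $\partial_z$, and let
$$
\psi=\partial_t^{\,l}\partial_y^{\,i}\partial_\T\phi,\qquad 0\leq l\leq j,\quad i\geq0 .
$$
Then $L_\kappa\psi=0$ with $\kappa=\mu-2-2l+2i\mu$. We claim that $\psi_t$ is square integrable on
$\{t_0\leq t<0,\ |y|\leq\rho\}$ for each $\rho>0$. By integration in $t$, the same is then true of
$\psi$.

Assume first that $i\geq1$. By Lemma \ref{lem-D0}, $\psi$ has compact support on each level set of
$t$. We multiply the equation by $\psi_t$ and integrate by parts on $\R\times\T$, which gives
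$$
\frac d{dt}\int\Big(|t|\psi_t^2+\frac12\big(\psi_y^2+\psi_z^2+m^2\psi^2\big)\Big)
+(\kappa+1-\mu)\int\psi_t^2=0 .
$$
Since $\kappa+1-\mu=2i\mu-2l-1>0$, the claim follows in this case.

Assume now that $i=0$. We write the equation as
$$
2t\,\psi_{tt}-2\psi_{t\theta}-\kappa\,\psi_t+\psi_{zz}-m^2\psi=h,\qquad
h=2\mu y\,\psi_{ty}-\psi_{yy}.
$$
By the first case, $h$ is square integrable on $\{t_0\leq t<0,\ |y|\leq\rho\}$. We multiply by
$\psi_t$ and integrate on $[-\rho,\rho]\times\T$. No integration by parts in $y$ is needed, and we
obtain
$$
\frac d{dt}\int\Big(|t|\psi_t^2+\frac12\big(\psi_z^2+m^2\psi^2\big)\Big)
+(\kappa+1)\int\psi_t^2=-\int h\,\psi_t .
$$
We have $\kappa+1=\mu-2l-1>0$ by \eqref{eq-j}, and the claim follows from the Cauchy--Schwarz
inequality.

We have proved that $\partial_t^{\,l}\phi$ belongs to $H^1\big(]t_0,0[\,;H^s(]-\rho,\rho[\times\T)\big)$
for all $s$ and all $l\leq j$. Its norm is controlled by finitely many derivatives of $\phi$ at
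$t=t_0$, which the equation expresses in terms of the Cauchy data. The Sobolev embedding ends the
proof.
\end{proof}

\begin{cor}\label{cor-local}
Let $\Omega'=\Omega(r_1,r_2)$ and $\hat\Omega'=\hat\Omega(r_1,r_2)$, and let $O\subset D$ be open.
\begin{itemize}
\item[(a)] A smooth solution on $\Omega'$ is $j$-regular at each point of $\hat\Omega'$.
\item[(b)] A smooth function on $\Omega'\times O$ which is a solution in the first variable is
$j$-regular at each point of $\hat\Omega'\times O$.
\item[(c)] A smooth bisolution on $\Omega'\times\Omega'$ is $j$-regular at each point of
$\hat\Omega'\times\hat\Omega'$.
\end{itemize}
\end{cor}

\begin{proof}
Given $p\in\hat\Omega'$, we choose $t_0\in\,]-r_1,t(p)[$ and $\tau_0\in\,]\tau(p),r_2[$. Let $V$ be
a small closed ball or half ball around $p$ which is a neighborhood of $p$ in
$\{t_0\leq t\leq0,\ \tau\leq\tau_0\}$. Let $\chi_0$ be a smooth function on $\{t=t_0\}$, equal to
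$1$ near $\{\tau\leq\tau_0\}$ and compactly supported in $\{\tau<r_2\}$. For
$\phi\in C^\infty(\Omega')$, let $\cS\phi$ be the solution on $D_0$ with the Cauchy data
$(\chi_0\phi,\chi_0\phi_t)$ at $t=t_0$. By Proposition \ref{prop-energy}, this defines a continuous
linear map $\cS:C^\infty(\Omega')\to C^j(V)$.

Past directed causal curves starting in $V\cap D_0$ reach $\{t=t_0\}$ inside
$\Omega'\cap\{\tau\leq\tau_0\}$. If $\phi$ is a solution, we thus have $\cS\phi=\phi$ on
$V\cap D_0$. This proves (a).

If $w$ is as in (b), then $x'\mapsto\cS\big(w(\cdot,x')\big)$ is a smooth map from $O$ to $C^j(V)$,
which proves (b). In case (c), this shows that for $|\beta|\leq j$ the map
$x\mapsto\partial_x^\beta w(x,\cdot)$ extends to a continuous map from $V$ to $C^\infty(\Omega')$,
whose values are solutions. We compose it with the map $\cS$ associated with the second point.
\end{proof}

\section{Sums over images}\label{sec-images}

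\subsection{The two-point function of the plane wave}

The formula below goes back to \cite{Gib,GV}. We verify the properties that we need. For two points
$x,x'$ of $\tilde M_0$, written in the coordinates \eqref{eq-pw}, we set
$$
A=\int_0^1|u'+\lambda(u-u')|^{2\mu}d\lambda,\qquad \Delta=\frac{|uu'|^{\mu}}{A},\qquad
\Phi=\Big(u-u',\ v-v',\ \frac{Y-Y'}{\sqrt A},\ z-z'\Big).
$$
We view $\Phi$ as a map into the Minkowski space with quadratic form $-2X_1X_2+X_3^2+X_4^2$,
oriented so that $X_1,X_2\geq0$ on the future cone. We denote by $\Gamma(x,x')$ the value of this
form at $\Phi(x,x')$. The map $\Phi$ is antisymmetric, and its two partial differentials are
invertible. In particular, distributions can be pulled back by $\Phi$.

Setting $s=\theta-\theta'$ and $\nu=\mu+1/2$, a direct computation gives
\begin{align}
\Delta&=\Delta(s)=\frac{2\nu\sinh(s/2)}{\sinh(\nu s)},\label{eq-Delta}\\
\Gamma&=-2t(e^{s}-1)-2t'(e^{-s}-1)+\Delta(s)\big(ye^{-\mu s/2}-y'e^{\mu s/2}\big)^2+(z-z')^2 .
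\label{eq-Gamma}
\end{align}
Note that $\Delta(s)e^{\mu|s|}$ tends to $2\nu$ at $\pm\infty$, and that all derivatives of
$\log\Delta$ of positive order are bounded.

Let $W(X-X')$ be the two-point function of the Minkowski vacuum of mass $m$. The distribution $W$
is invariant under the connected Lorentz group. At a spacelike vector of square $\Gamma>0$, it is
equal to
$$
F(\Gamma)=\frac1{4\pi^2}\int_0^\infty e^{-\lambda\Gamma-m^2/(4\lambda)}\,d\lambda .
$$
For each $i\geq0$, we have
\begin{equation}\label{eq-F}
0<(-1)^iF^{(i)}(\Gamma)\leq\frac{i!}{4\pi^2\,\Gamma^{i+1}},
\end{equation}
and the ratio of the last two quantities tends to $1$ as $\Gamma\to0$. We define
$$
G=\Delta^{1/2}\,W\circ\Phi .
$$

\begin{lem}\label{lem-cone}
If $\Phi(x,x')$ belongs to the closed future cone, then $x\in J^+(x')$. In particular, $G$ is
smooth near each pair of distinct points which are not causally related.
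\end{lem}

\begin{proof}
If $u=u'$, then $Y=Y'$, $z=z'$ and $v\geq v'$, and the conclusion is clear. If $u>u'$, we consider
the curve which starts at $x'$, is parametrized by its first coordinate $\lambda\in[u',u]$, and
satisfies
$$
\dot Y=\frac{|\lambda|^{2\mu}(Y-Y')}{(u-u')A},\qquad \dot z=\frac{z-z'}{u-u'},\qquad
2\dot v=|\lambda|^{-2\mu}\dot Y^2+\dot z^2-\frac{\Gamma}{(u-u')^2}.
$$
It ends at $x$, and the square of its velocity is $\Gamma/(u-u')^2\leq0$.
\end{proof}

\begin{lem}\label{lem-G}
The distribution $G$ satisfies (H1) and (H3) on $\tilde M_0$. It satisfies (H2) with $E$ the
difference of an advanced and a retarded fundamental solution on $\tilde M_0$. It is therefore a
Hadamard two-point function on each causally convex and globally hyperbolic open subset.
\end{lem}

\begin{proof}
By \eqref{eq-pw}, we have
$$
P\big(|u|^{\mu/2}\psi\big)=|u|^{\mu/2}\big(-2\psi_{uv}+|u|^{2\mu}\psi_{YY}+\psi_{zz}-m^2\psi\big).
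$$
Let $\Psi$ be a distribution on Minkowski space which is invariant under the connected Lorentz
group. We apply the last formula to $\psi=A^{-1/2}\Psi\circ\Phi$. Using
$|u|^{2\mu}=A+(u-u')\partial_uA$, we find
$$
P_x\big(\Delta^{1/2}\Psi\circ\Phi\big)=\Delta^{1/2}\Big[\big((\Box-m^2)\Psi\big)\circ\Phi
+\frac{\partial_uA}{A}\,\big(\partial_3(X_3\partial_2+X_1\partial_3)\Psi\big)\circ\Phi\Big].
$$
The last term vanishes, because $X_3\partial_2+X_1\partial_3$ generates Lorentz transformations. By
antisymmetry of $\Phi$, the same conclusion holds for $P_{x'}$. Taking $\Psi=W$ gives (H1).

If $\Psi$ is the Dirac mass at the origin, then $\Delta^{1/2}\Psi\circ\Phi$ is $|u|^{\mu}$ times
the Dirac kernel of the coordinates $(u,v,Y,z)$. This is the Dirac kernel for the volume form of
$g_0$. The flat advanced and retarded fundamental solutions are thus sent to fundamental solutions
of $P$, which are advanced and retarded by Lemma \ref{lem-cone}. This gives (H2).

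Each element of $\WF(G)$ is the pull back by $\Phi$ of a flat covector $\zeta\in\cN^+$. Its two
components are non zero because the partial differentials of $\Phi$ are invertible, and they are
null by (H1). They take the values $\zeta_2$ and $-\zeta_2$ on the future directed vectors
$\partial_v$ and $\partial_{v'}$. If $\zeta_2\neq0$, this shows that they belong to $\cN^+$ and
$\cN^-$. If $\zeta_2=0$, then $\zeta=\zeta_1dX_1$, the components are $\zeta_1du$ and
$-\zeta_1du'$, and the conclusion is the same.
\end{proof}

\subsection{Convergence of the sums}

The element $\gamma=(n,b)$ of $\Lambda$ acts on $\tilde M_0$ by adding $n$ to $\theta$ and $b$ to
$z$. We set $G_\gamma(x,x')=G(\gamma x,x')$ and $\Gamma_\gamma(x,x')=\Gamma(\gamma x,x')$. The
vectors $\Phi(\gamma x,\gamma x')$ and $\Phi(x,x')$ differ by a boost, hence
$G(\gamma x,\gamma x')=G(x,x')$.

Let $\partial^\beta$ denote a derivative in the coordinates $(t,y,\theta,z)$ of $x$ and $x'$, and
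let $(x,x')$ remain in a compact set. By \eqref{eq-Delta} and \eqref{eq-Gamma}, each derivative of
$\Gamma_\gamma$ of positive order is $O(e^{|n|}+|b|)$, and each derivative of $\Delta(s+n)^{1/2}$ is
$O(e^{-\mu|n|/2})$. In view of \eqref{eq-F}, we obtain
\begin{equation}\label{eq-main}
|\partial^\beta G_\gamma|\leq C\,e^{-\mu|n|/2}\sum_{i=0}^{|\beta|}
\frac{(e^{|n|}+|b|)^i}{\Gamma_\gamma^{\,i+1}}\qquad\text{wherever }\Gamma_\gamma>0,
\end{equation}
with $C$ independent of $\gamma$. We use this estimate with three lower bounds on $\Gamma_\gamma$.
Observe that $\sum_{b\in n\alpha+\Z}(1+b^2)^{-1}$ is bounded independently of $n$.

\begin{lem}\label{lem-omega0}
On each compact subset of $\{t<0\}\times\{t'<0\}$, the series $\sum_\gamma G_\gamma$ converges in
$C^\infty$ after removing finitely many terms. Its sum defines a Hadamard two-point function
$\omega_0$ on $D_0$.
\end{lem}

\begin{proof}
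On such a compact set, \eqref{eq-Gamma} gives $\Gamma_\gamma\geq c(e^{|n|}+b^2)$ for all but
finitely many $\gamma$. For each $\beta$, the right hand side of \eqref{eq-main} is then
$O\big(e^{-\mu|n|/2}(1+b^2)^{-1}\big)$, which is summable. The sum is invariant under $\Lambda$ in
each variable, and it inherits (H1) and (H3) from $G$. By the same lower bound, the corresponding
sums of the advanced and retarded fundamental solutions of Lemma \ref{lem-G} are locally finite.
Since $\{t<0\}$ is causally convex in $\tilde M_0$, they define advanced and retarded fundamental
solutions on $D_0$. These are unique by Lemma \ref{lem-D0}, and (H2) follows.
\end{proof}

The second bound controls pairs of points which may be on the horizon, but are away from $\cB$.

\begin{lem}\label{lem-off}
On each compact subset of $\{t\leq0<\tau\}\times\{t'\leq0<\tau'\}$, the series
$\sum_\gamma G_\gamma$ converges uniformly, together with its derivatives of order at most $j$,
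after removing finitely many terms.
\end{lem}

\begin{proof}
When $s\to+\infty$, the first term in \eqref{eq-Gamma} is non negative, the second is at least
$2t'$, and the third converges uniformly to $2\nu y'^2$. We have
$2t'+2\nu y'^2\geq2\tau'$, which is bounded away from zero. The case $s\to-\infty$ is symmetric.
Hence $\Gamma_\gamma\geq c+(z-z'+b)^2$ when $|n|$ is large. For the remaining values of $n$, we
have $\Gamma_\gamma\geq(z-z'+b)^2-C$. We conclude that $\Gamma_\gamma\geq c'(1+b^2)$ for all but
finitely many $\gamma$. For $|\beta|\leq j$, the right hand side of \eqref{eq-main} is then
$O\big(e^{(j-\mu/2)|n|}(1+b^2)^{-1}\big)$, which is summable by \eqref{eq-j}.
\end{proof}

The third bound holds on the diagonal, including on $\cB$. It is the only estimate in which the
arithmetic of $\alpha$ enters.

\begin{lem}\label{lem-diag}
Let $\alpha$ be Diophantine and $|\beta|\leq j$. Then
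$\sum_{\gamma\neq0}(\partial^\beta G_\gamma)(x,x)$ is a series of continuous functions on
$\{t\leq0\}$, which converges uniformly on compact sets.
\end{lem}

\begin{proof}
For $t\leq0$, formula \eqref{eq-Gamma} gives
\begin{equation}\label{eq-diag}
\Gamma_\gamma(x,x)=8|t|\sinh^2(n/2)+4y^2\Delta(n)\sinh^2(\mu n/2)+b^2\geq b^2 .
\end{equation}
By \eqref{eq-dio}, we have $b^2\geq c(1+|n|)^{-2\sigma}(1+b^2)$ for each $\gamma\neq0$. In
particular $G_\gamma$ is smooth near $(x,x)$, and \eqref{eq-main} yields
$$
|(\partial^\beta G_\gamma)(x,x)|\leq C\,\frac{(1+|n|)^{2\sigma(j+1)}\,e^{(j-\mu/2)|n|}}{1+b^2}.
$$
This is summable by \eqref{eq-j}.
\end{proof}

\section{Regularity of the stress-energy tensor}\label{sec-reg}

We now prove points (c) and (d) of Theorem \ref{thm1}, and Theorem \ref{thm2}. We fix a Hadamard
state $\omega$ on $D$ and an integer $j\geq2$ which satisfies \eqref{eq-j}.

\subsection{Near the torus}\label{sec-near}

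By Lemma \ref{lem-convex}, both $\omega$ and $\omega_0$ restrict to Hadamard two-point functions on
$\Omega$. Their difference
$$
w_0=\omega-\omega_0
$$
is a smooth bisolution on $\Omega\times\Omega$. By Corollary \ref{cor-local}, it is $j$-regular at
each point of $\hat\Omega\times\hat\Omega$.

\begin{prop}\label{prop-near}
If $\alpha$ is Diophantine, then $\langle\phi^2\rangle_\omega$ and $\langle T_{ab}\rangle_\omega$
are $(j-2)$-regular at each point of $\cH\cap\{\tau<r\}$.
\end{prop}

\begin{proof}
Let $p$ be such a point. We choose a small globally hyperbolic neighborhood $O\subset\cU$ of $p$
such that $O\cap D\subset\Omega$, and which lifts isometrically to a causally convex subset of
$\tilde M_0$. We identify $O$ with this lift. Let $\omega'$ be a Hadamard state on $O$. Near the
diagonal of $O\cap D$, we have
\begin{equation}\label{eq-split}
\omega-\omega'=w_0+(G-\omega')+\sum_{\gamma\neq0}G_\gamma .
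\end{equation}
The first term is $j$-regular at $(p,p)$. The second is smooth on $O\times O$, by Lemmas
\ref{lem-G} and \ref{lem-had}. The series can be differentiated term by term in $D$, by Lemma
\ref{lem-omega0}. In view of Lemma \ref{lem-diag}, the restrictions to the diagonal of the
derivatives of $\omega-\omega'$ of order at most $j$ extend continuously to a neighborhood of $p$
in $\bar D$. We conclude by (R2), and by (R1) applied to $\omega'$.
\end{proof}

\subsection{Along the rest of the horizon}\label{sec-far}

The remaining part of $\cH$ leaves the region where the metric is explicit. We reach it by solving
an ordinary Cauchy problem from
$$
\Sigma=D\cap\{\tau=r/2\}.
$$
By Lemma \ref{lem-D}, its closure $\bar\Sigma$ is the complement of $\{y^2<r\}$ in the hyperplane
$\{\tau=r/2\}$. The boundary of $\Sigma$ consists of two smooth tori, which are contained in
$\hat\Omega$. We set $D_+=D\cap\{\tau>r/4\}$.

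\begin{lem}\label{lem-gprime}
There exists a globally hyperbolic metric $g'$ on $M$, equal to $g$ near $\bar D_+$, for which the
level sets of $\tau$ are spacelike Cauchy hypersurfaces. Past directed $g'$-causal curves which
start in $D_+$ stay in $D_+$ as long as $\tau>r/4$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-D}, the compact set $\cZ$ is disjoint from $\bar D_+$. Let $f_1\geq0$ be smooth,
compactly supported away from $\bar D_+$, and larger than $f$ on $\cZ$. We set
$g'^{-1}=g^{-1}-f_1\,p_\tau^2$, so that $g'^{-1}(d\tau,d\tau)<0$ everywhere. This form is
Lorentzian where $\chi<1$, because it is positive definite on $\{p_\tau=0\}$. It is also Lorentzian
where $\chi=1$, because the signature of \eqref{eq-invtau} does not depend on the coefficient of
$p_\tau^2$. Since $g'=\eta$ outside a compact set, there exists $c>0$ such that
$d\tau\cdot X\geq c|X|$ for all future directed $g'$-causal vectors. Hence $\tau$ maps each
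inextendible $g'$-causal curve onto $\R$.

Consider a past directed $g'$-causal curve starting in $D_+$. Up to its first exit from $D_+$, it
is $g$-causal. The exit point is therefore in $D$, and so it satisfies $\tau=r/4$.
\end{proof}

Let $\omega'$ be a Hadamard state on $(M,g')$. The set $D_+$ is causally convex in $(D,g)$ and in
$(M,g')$. The difference
$$
w=\omega-\omega'
$$
is thus a smooth bisolution on $D_+\times D_+$.

\begin{lem}\label{lem-data}
The function $w$ is $j$-regular at each point $(p,q)$ of $\bar\Sigma\times\bar\Sigma$.
\end{lem}

\begin{proof}
There is nothing to prove if both points are in $\Sigma$. The two variables play the same role, so
we assume that $p\in\partial\Sigma\subset\hat\Omega$. If $p\neq q$, then $\omega'$ is smooth near
$(p,q)$, by Lemma \ref{lem-had}. We distinguish two cases.

Assume first that $q\in\hat\Omega$. Since $w_0$ is $j$-regular at $(p,q)$, it is enough to consider
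$\omega_0-\omega'$. We choose lifts $\tilde p$ and $\tilde q$, equal if $p=q$. By Lemma
\ref{lem-off}, the sum of all but finitely many of the $G_\gamma$ is $j$-regular at
$(\tilde p,\tilde q)$. Two distinct points of $\{t\leq0,\ \tau=r/2\}\subset\tilde M_0$ are not
causally related. Indeed, a causal curve between them would lie in $\{t\leq0\}$, so that $\tau$
would be constant on it, while $d\tau$ is timelike on $\{t\leq0,\ \tau=r/2\}$. By Lemma
\ref{lem-cone}, each $G_\gamma$ with $\gamma\tilde p\neq\tilde q$ is therefore smooth near
$(\tilde p,\tilde q)$. This settles the case $p\neq q$. If $p=q$, what remains is $G-\omega'$,
which is smooth near $(p,p)$ by Lemma \ref{lem-had}, because $g'=g_0$ near $p$.

Assume now that $q\notin\hat\Omega$, so that $q\in\Sigma$. The closure $C$ of $\Omega(r/2,3r/4)$ is
a compact subset of $\hat\Omega$. Let $2d>0$ be its distance to $q$. By \eqref{eq-steep}, there
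exists $c>0$ such that $d\tau\cdot X\geq c|X|$ for future directed causal vectors based in $D_+$.
We fix $0<\epsilon<\min(r/4,cd/2)$ and set $\Omega'=\Omega(r/2,r/2+\epsilon)\subset C$. Let
$O\subset D$ be an open neighborhood of $q$ on which $|\tau-r/2|<\epsilon$, and whose distance to
$C$ is at least $d$.

By Lemma \ref{lem-convex}, no future directed causal curve goes from $\Omega'$ to $O$. A future
directed causal curve from $O$ to $\Omega'$ would lie in $D_+$ and have length at most
$2\epsilon/c<d$, which is also impossible. By Lemma \ref{lem-had}, $\omega$ is smooth on
$\Omega'\times O$. It is then $j$-regular at $(p,q)$, by Corollary \ref{cor-local}.
\end{proof}

\begin{prop}\label{prop-far}
Let $j\geq8$ and $p\in\cH\cap\{\tau>r/2\}$. Then $\langle\phi^2\rangle_\omega$ and
$\langle T_{ab}\rangle_\omega$ are $(j-8)$-regular at $p$, and each smooth solution on $D$ is
$(j-3)$-regular at $p$.
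\end{prop}

\begin{proof}
We consider the Cauchy problem on $(M,g')$ with data $h=(\phi,\partial_\tau\phi)$ on
$\{\tau=r/2\}\simeq\R^3$. For $x$ near $p$, we write the derivatives of the solution as
$$
\partial^\beta\phi(x)=\ell_{x,\beta}(h).
$$
The distributions $\ell_{x,\beta}$ are supported in $J^-_{g'}(x)$, hence in a fixed compact subset
of $\R^3$. By the standard energy estimates and the embedding $H^2(\R^3)\subset C^0(\R^3)$, they are
bounded linear forms on $H^{|\beta|+2}(\R^3;\mathbb C^2)$, which are locally bounded and weakly
continuous with respect to $x$. If $x\in D$, then by Lemma \ref{lem-gprime} the compact set
$J^-_{g'}(x)\cap\{\tau\geq r/2\}$ is contained in $D_+$. In this case $\ell_{x,\beta}$ is supported
in $\Sigma$, and the formula holds for solutions which are only defined on $D_+$.

By Lemma \ref{lem-data}, the restrictions to $\Sigma\times\Sigma$ of the four functions $w$,
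$\partial_\tau w$, $\partial_{\tau'}w$, $\partial_\tau\partial_{\tau'}w$ are of class $C^{j-2}$ up
to the boundary. The set $\bar\Sigma\times\bar\Sigma$ is a manifold with corners, so they extend to
$C^{j-2}$ functions on $\R^6$, by local reflections and a partition of unity. After a cut off far
away, we obtain a function $\mathbf h\in H^{j-2}(\R^6;\mathbb C^4)$ such that
$$
\partial_x^\beta\partial_{x'}^{\beta'}w(x,x')=(\ell_{x,\beta}\otimes\ell_{x',\beta'})(\mathbf h)
$$
for all $x,x'\in D$ near $p$. The space $H^{|\beta|+|\beta'|+4}(\R^6)$ is contained in the Hilbert
tensor product $H^{|\beta|+2}(\R^3)\otimes H^{|\beta'|+2}(\R^3)$. If $|\beta|+|\beta'|\leq j-6$,
the right hand side is therefore defined and continuous on a full neighborhood of $(p,p)$. Thus $w$
is $(j-6)$-regular at $(p,p)$. Since $g'=g$ near $p$, the first assertion follows from (R1) and
(R2).

The Cauchy data on $\Sigma$ of a smooth solution on $D$ are of class $C^{j-1}$ up to the boundary,
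by Corollary \ref{cor-local}. We extend them to $\R^3$ and apply $\ell_{x,\beta}$ for
$|\beta|\leq j-3$.
\end{proof}

\noindent\textsc{Proof of Theorem \ref{thm1}.}
Let $\alpha$ be Diophantine and $\mu>2k+17$. Points (a) and (b) are Lemma \ref{lem-lor} and
Proposition \ref{prop-causal}. The integer $j=k+8$ satisfies \eqref{eq-j}. On $\cH\cap\{\tau<r\}$,
points (c) and (d) follow from Corollary \ref{cor-local} and Proposition \ref{prop-near}. On
$\cH\cap\{\tau>r/2\}$, they follow from Proposition \ref{prop-far}.\qed

\subsection{Liouville slopes}\label{sec-liou}

\noindent\textsc{Proof of Theorem \ref{thm2}.}
We take $j=2$. The decomposition \eqref{eq-split} and the regularity of its first two terms do not
depend on any assumption on $\alpha$. Since $\xi=0$ and $\partial_t$ is null, the operator
$\mathcal D_{tt}$ reduces to $\partial_t\partial_{t'}$ on the diagonal. There, \eqref{eq-Gamma}
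gives $\partial_t\partial_{t'}\Gamma_\gamma=0$ and
$\partial_t\Gamma_\gamma\,\partial_{t'}\Gamma_\gamma=-16\sinh^2(n/2)$. For $y=0$ and $t\to0^-$, we
obtain
\begin{align*}
\langle\phi^2\rangle_\omega&=\sum_{\gamma\neq0}\Delta(n)^{1/2}F(\Gamma_\gamma)+O(1),\\
\langle T_{tt}\rangle_\omega&=-16\sum_{\gamma\neq0}\sinh^2(n/2)\,\Delta(n)^{1/2}F''(\Gamma_\gamma)+O(1),
\end{align*}
where $\Gamma_\gamma=8|t|\sinh^2(n/2)+b^2$ by \eqref{eq-diag}. All terms of the two sums are non
negative, by \eqref{eq-F}. If $n\geq1$ and $|b|<e^{-n^2}$, then the limit as $t\to0$ of the
corresponding term, in either sum, is at least $c\,e^{2n^2-\mu n/2}$ with $c>0$ independent of
$\gamma$. Since $n$ can be taken arbitrarily large, both sums tend to $+\infty$.\qed

\section{Final remarks on chronology protection}

Theorem \ref{thm1} is compatible with the theorem of Kay, Radzikowski and Wald \cite{KRW}. Their
result implies that the difference $\omega-\omega'$ in \eqref{eq-split} is not a bounded function on
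any neighborhood of $(p,p)$ when $p\in\cB$. Each $G_\gamma$ with $\gamma\neq0$ is smooth near
$(p,p)$, but not on a neighborhood independent of $\gamma$. This is why Lemma \ref{lem-diag} only
concerns the diagonal. Point splitting cannot be performed on $\cB$ itself. Its result in $D$
nevertheless extends continuously to $\cB$, whatever the state.

The horizon is not free of blueshift. The function $-e^{-\theta}$ is an affine parameter on the
null geodesics contained in $\cB$, so that they are future incomplete, as in Misner space. This
limits the regularity for a given $\mu$. When $m=0$, the function $|t|^{\mu/2}$ solves $P\phi=0$ on
$D_0$. If $\mu/2$ is not an integer, Corollary \ref{cor-local} thus fails for $j>\mu/2$, and
\eqref{eq-j} is close to optimal. We have not tried to optimize the constant $17$.

Finally, the example has two limitations. The metric violates the null energy condition, since
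$\operatorname{Ric}(K,K)=-\mu(\mu+1)$ on $\cB$. Some violation is unavoidable for a compactly
generated horizon with a non compact initial surface \cite{Haw}. Moreover, by Theorem \ref{thm2},
the slopes for which Theorem \ref{thm1} holds form a set of full measure but with empty interior.
A divergence theorem for free fields may still hold for a residual set of metrics. It cannot hold
for all metrics, whatever notion of genericity is used for Hadamard states.

\end{document}
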